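\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The Metastable Capacity of Binary Exponential Backoff\\ and Its Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous (1987) proved that binary exponential backoff eventually congests a collision channel at every positive Poisson arrival rate $\lambda$. Goldberg and Lapinskas (2026) proved that no backoff protocol is stable, and asked how long the channel works before congestion sets in. This paper answers the question for binary exponential backoff with a large initial window $W$. There is a sharp threshold at $\lambda=1/e$. Above it, the channel is permanently congested after $O(W)$ slots. Below it, the protocol delivers the full offered load for $\exp(\Theta(W))$ slots, and then its throughput falls to zero. We also determine, up to universal constant factors, how the exponent vanishes at the threshold. At load $\lambda=(1-\delta)/e$, the logarithm of the lifetime has order
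\[
W\,\delta^{\,2-1/(2\alpha)}\,\big(\ln (1/\delta)\big)^{1/\alpha},\qquad \alpha=\log_2\frac{e}{e-1}.
\]
The critical exponent $2-1/(2\alpha)=1.244\ldots$ comes from the heavy tail of packet delays. The proofs treat the exact Markov chain and use no decoupling assumption.
\end{abstract}

\section{Introduction}
Senders that share a channel without a coordinator often resolve their conflicts by binary exponential backoff (BEB): each packet transmits at random and halves its transmission probability after every collision. The rule is the basis of Ethernet and of wireless local area networks. In the standard model with Poisson arrivals, however, BEB is unstable at every positive load \cite{A87}, and so is every other backoff protocol \cite{GL26}. Stability therefore does not distinguish a load that the protocol carries for an astronomically long time from a load that congests it at once. Goldberg and Lapinskas \cite[Section 17]{GL26} accordingly pose the problem of \emph{metastability}, which is to determine the time until the channel becomes congested.

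\subsection{Our Contribution}
We solve this problem for BEB with a large initial window. A packet that has collided $j$ times transmits with probability $2^{-j}/W$, the load $\lambda$ is fixed, and $W\to\infty$. Our first result is that the protocol has metastable capacity exactly $1/e$. Its lifetime is $\exp(\Theta(W))$ at every load below $1/e$, and $O(W)$ at every load above $1/e$.

Our second result gives the cost of operating near capacity. For $\lambda=(1-\delta)/e$ with $\delta\le1/8$, we prove upper and lower bounds on the logarithm of the lifetime that agree up to a universal factor. Both have order
\[
W\,\delta^{1.244\ldots}\,\big(\ln(1/\delta)\big)^{1.511\ldots}.
\]
This determines, up to a constant factor, the smallest initial window that keeps the channel uncongested over a given long horizon.

The difficulty is that BEB has infinitely many time scales $W,2W,4W,\dots$. Near capacity a transmission fails with probability about $1-1/e>1/2$, so the mean delay at the operating point is infinite and no fixed number of scales describes the system. To prove survival, we write the contention as the solution of a renewal equation driven by a martingale, and we estimate the resolvent of that equation in $\ell^2$ by Fourier analysis. To prove congestion, we raise the arrival rate by $O(\delta)$ for a limited time and build an explicit subsolution of the fluid equations. The two arguments lead to the same time scale, including its logarithmic factor.

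We do not treat arbitrary backoff sequences or the lifetime for a small fixed $W$, and we do not determine the leading constant in the exponent.

\subsection{Related Work}
The model is due to Kelly \cite{K85}. Kelly and MacPhee \cite{KM87} characterized the protocols that have only finitely many successes. Aldous \cite{A87} showed that BEB has zero long-run throughput and conjectured that all backoff protocols are unstable. Goldberg and Lapinskas proved the conjecture for a large class of protocols \cite{GL22} and then in full \cite{GL26}. Bender, Fineman, Gilbert, and Young \cite{BFGY16} showed that one adversarial burst can depress the throughput of BEB for a long time. These results concern failure, and they do not guarantee a long period of successful operation. Our proof that a jam sustains itself (Proposition~\ref{prop:jam}) follows Aldous's idea of comparing the system with an externally jammed channel.

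More is known for slotted ALOHA, whose state is a single integer. Carleial and Hellman \cite{CH75} described its bistability. Its time to saturation was studied by Cottrell, Fort, and Malgouyres \cite{CFM83}, by Anantharam \cite{An92}, and by Drmota and Schmid \cite{DS93}. Like \cite{CFM83}, we estimate the probability of saturation through a change of measure.

For finitely many stations, Bordenave, McDonald, and Prouti\`ere \cite{BMP10} derived mean-field limits of backoff dynamics, and Lee and Dai \cite{LD09} obtained the maximum throughput $1/e$ from a fixed-point analysis of buffered exponential backoff. The location of our threshold is thus the one that fixed-point calculations predict. Metastable behavior in models with many sources is studied by Vvedenskaya and Suhov \cite{VS07} and by Combes, Mathieu, and Bonald \cite{CMB26}. We know of no earlier proof that BEB in Kelly's model survives for an exponentially long time at all loads below $1/e$, and of no earlier derivation of the critical exponent.

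\subsection{Organization}
Section~\ref{sec:pre} defines the model and the lifetime. Section~\ref{sec:main} states the main theorem and derives it from two key lemmas. Section~\ref{sec:app} applies it to throughput and to the choice of the window. Sections~\ref{sec:survive} and~\ref{sec:ignite} prove the key lemmas, and the appendices contain two routine estimates.

\section{Preliminaries}\label{sec:pre}

\subsection{Channel Model}
Time is divided into slots $t=0,1,\dots$. Fix an integer $W\ge2$ and let $p_j=2^{-j}/W$. A packet is in \emph{bin $j$} if it has collided $j$ times, and $N_j(t)$ is the number of packets in bin $j$ at the start of slot $t$. During the slot, each packet in bin $j$ transmits with probability $p_j$, independently of the others. If exactly one packet transmits, it succeeds and leaves. Otherwise each transmitting packet moves to the next bin. Finally, an independent Poisson number of packets, with mean $\lambda>0$, is born into bin $0$. Unless stated otherwise, the Markov chain $N(t)=(N_j(t))_{j\ge0}$ starts empty.

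We put
\[
X_j(t):=p_jN_j(t),\qquad G(t):=\sum_{j\ge0}X_j(t),\qquad c(y):=1-e^{-y}.
\]
The \emph{contention} $G(t)$ is the expected number of transmissions in slot $t$, given the state. A transmission from bin $j$ collides with probability
\[
c_j(t):=1-\frac{1}{1-p_j}\prod_{i}(1-p_i)^{N_i(t)}.
\]
The product lies between $e^{-(1+1/W)G(t)}$ and $e^{-G(t)}$, so
\begin{equation}\label{eq:cj}
|c_j(t)-c(G(t))|\le 2/W .
\end{equation}
The probability of a success in slot $t$ is at most $G(t)e^{1-G(t)}$. The dynamics can be written as
\begin{equation}\label{eq:dyn}
\begin{aligned}
N_0(t+1)-N_0(t)&=\lambda-X_0(t)+\xi_0(t),\\
N_j(t+1)-N_j(t)&=c_{j-1}(t)X_{j-1}(t)-X_j(t)+\xi_j(t)\qquad(j\ge1),
\end{aligned}
\end{equation}
where the $\xi_j(t)$ are martingale differences.

\subsection{Performance Metric}
The success probability is approximately $Ge^{-G}$, which decreases once $G$ exceeds $1$. We use this level to define congestion.

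\begin{definition}
The times of \emph{first} and \emph{permanent congestion} are
\[
\tau_-:=\inf\{t: G(t)>1\},\qquad \tau_+:=\inf\{t: G(s)>1\text{ for all }s\ge t\}.
\]
\end{definition}

Clearly $\tau_-\le\tau_+$. We bound $\tau_-$ from below and $\tau_+$ from above, and Section~\ref{sec:throughput} relates them to the number of delivered packets.

An event holds \emph{with high probability} if its probability tends to $1$ as $W\to\infty$ with $\lambda$ fixed. The meaning of ``large $W$'' may depend on $\lambda$. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Monotonicity}
We can construct the process by giving each packet independent geometric sojourn times $L_j\ge1$ with means $1/p_j$. They determine the packet's \emph{virtual trajectory}, which it follows as long as all its transmissions collide. The real packet follows this trajectory until it first transmits alone.

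\begin{lemma}\label{lem:mono}
Consider two systems, where the second contains all packets of the first, with the same virtual trajectories, and possibly more packets. At all times, every packet present in the first system is present in the second, in the same bin.
\end{lemma}
\begin{proof}
Suppose the claim holds at the start of a slot. Two packets that collide in the first system during that slot also collide in the second. The claim follows by induction.
\end{proof}

\section{Lifetime of the Protocol}\label{sec:main}
This section describes the operating point of the protocol, states the main theorem, and reduces the theorem to two lemmas.

\subsection{Operating Point}
For $\lambda<1/e$, let $g\in(0,1)$ be the smaller root of $ge^{-g}=\lambda$, and put
\[
\bar c:=c(g),\qquad \bar x_j:=\lambda\bar c^{\,j},\qquad \eps:=1-g,\qquad \delta:=1-e\lambda .
\]
Then $\sum_j\bar x_j=\lambda e^g=g$. The vector $\bar x$ is an equilibrium of \eqref{eq:dyn} when the noise and the error in \eqref{eq:cj} are ignored. Since $\delta=1-(1-\eps)e^{\eps}=\sum_{n\ge2}(n-1)\eps^n/n!$, we have $\eps^2/2\le\delta\le\eps^2$.

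Let $\gamma:=c(1)=1-1/e$ be the collision probability at capacity, and let $\alpha:=\log_2(1/\gamma)=0.6617\ldots$. Define
\[
\Phi(\delta):=\delta^{\,2-1/(2\alpha)}\Big(\ln\frac e\delta\Big)^{1/\alpha},\qquad
H(v):=\Big(\frac{\ln(e+1/v)}{v}\Big)^{1/\alpha}\quad(v>0).
\]
The function $H$ is decreasing. Using $1/\alpha<2$ for the last relation, we have
\begin{equation}\label{eq:H}
H(2v)\le 2^{-1/\alpha}H(v),\qquad \Phi(\delta)\asymp\eps^4H(\eps),\qquad \eps^2H(\eps)\lesssim1 .
\end{equation}

\subsection{Main Result}

\begin{theorem}\label{thm:main}
There are universal constants $\kappa,C>0$, and finite constants $A(\lambda)>0$, such that the following statements hold with high probability.
\begin{enumerate}
\item[\bf (a)] If $\lambda<1/e$, then
\[
\exp\big(\kappa\,\Phi(\delta)\,W\big)\;<\;\tau_-\;\le\;\tau_+\;\le\;\exp\big(A(\lambda)\,W\big).
\]
\item[\bf (b)] If $0<\delta\le1/8$, then (a) holds with $A(\lambda)=C\,\Phi(\delta)$.
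\item[\bf (c)] If $\lambda>1/e$, then $\tau_+\le A(\lambda)\,W$.
\end{enumerate}
\end{theorem}

We explain informally where $\Phi$ comes from. A small rise in contention causes extra collisions, and the resulting retransmissions return a fraction $g=1-\eps$ of the rise. Near capacity, the part returned from bin $m$ has order $m\gamma^m$ and arrives after about $2^mW$ slots. The factor $m$ counts the earlier transmissions at which the extra collision could have occurred. The system relaxes on the scale at which the outstanding feedback $m\gamma^m$ falls to $\eps$, which is $WH(\eps)$ slots. To leave the operating point, it needs an excess arrival rate of order $\eps^2$ for that long. Such an excess has probability $\exp(-\Theta(\eps^4H(\eps)W))$. With only finitely many time scales, the same reasoning would give the relaxation time $W/\eps$ and the usual saddle-node exponent $3/2$.

\subsection{Proof Outline of Theorem~\ref{thm:main}}\label{sec:outline}
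The first key lemma bounds the probability of early congestion.

\begin{lemma}\label{lem:survive}
There is a universal $\kappa_0>0$ such that, for every $\lambda<1/e$, all large $W$, and all $T\ge1$,
\[
\pr[\tau_-\le T]\le 6T\exp\big(-\kappa_0\,\eps^4H(\eps)\,W\big).
\]
\end{lemma}

The second concerns states from which recovery is unlikely. Given a function $\psi$ and a number $q_W$, call a state \emph{doomed} if the chain started there satisfies
\[
\pr\big[G(t)\ge\psi(t/W)\text{ for all }t\ge0\big]\ge1-q_W .
\]
By Lemma~\ref{lem:mono}, adding packets to a doomed state gives a doomed state.

\begin{lemma}\label{lem:ignite}
For every $\lambda\ne1/e$ there are a nondecreasing unbounded function $\psi\ge2$, a sequence $q_W\to0$, and a positive integer $S$, all depending only on $\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] If $\lambda>1/e$, then $N(SW)$ is doomed with high probability.
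\item[(ii)] If $\lambda<1/e$, then there is $I=I(\lambda)\in(0,\infty)$ such that, for large $W$, the state $N(SW)$ is doomed with probability at least $e^{-IW}/4$. If $\delta\le1/8$, then $I\lesssim\eps^4H(\eps)$.
\end{enumerate}
\end{lemma}

The lower bound in Theorem~\ref{thm:main} follows from \eqref{eq:H} and Lemma~\ref{lem:survive} with $T=\exp(\kappa_0\eps^4H(\eps)W/2)$.

For the upper bounds, let $\nu$ be the first time at which the state is doomed. If $\lambda>1/e$, then $\nu\le SW$ with high probability. If $\lambda<1/e$, divide time into blocks of $SW$ slots and run the packets born in each block on a channel of their own. These auxiliary systems are independent, and each is doomed at the end of its block with probability at least $e^{-IW}/4$. By Lemma~\ref{lem:mono}, the real system is then doomed too. The probability that this happens in none of the first $\lceil We^{IW}\rceil$ blocks is at most $e^{-W/4}$. Hence $\nu\le e^{2IW}$ with high probability.

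In both cases, the strong Markov property shows that, with high probability,
\begin{equation}\label{eq:after}
G(\nu+t)\ge\psi(t/W)\ge2\qquad\text{for all }t\ge0 .
\end{equation}
On this event $\tau_+\le\nu$. Theorem~\ref{thm:main} follows, with $A=S$ above capacity and any $A\ge2I$ below it.

\section{Applications}\label{sec:app}

\subsection{Throughput}\label{sec:throughput}
Let $D(t)$ be the number of packets delivered before time $t$.

\begin{corollary}
Let $t=t(W)$ satisfy $t/W\to\infty$. The following limits hold in probability.
\begin{enumerate}
\item[(i)] If $\lambda<1/e$ and $t\le\exp(\kappa\Phi(\delta)W)$, then $D(t)/t\to\lambda$.
\item[(ii)] If $\lambda<1/e$ and $t\ge\exp(2A(\lambda)W)$, or if $\lambda>1/e$, then $D(t)/t\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $\tau_->t$ with high probability. Fix $J$. On this event, at most $2^JW$ packets are in bins below $J$ at time $t$. By \eqref{eq:cj}, for large $W$ a transmission made before $\tau_-$ collides with conditional probability at most $2/3$. So the expected number of packets that reach bin $J$ by time $\min\{t,\tau_-\}$ is at most $\lambda t(2/3)^J$. As $J$ is arbitrary, the backlog at time $t$ is $o(t)$ in probability. The law of large numbers for the arrivals gives (i).

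In case (ii), $\nu=o(t)$ with high probability. Fix $y\ge1$. By \eqref{eq:after}, with high probability only $o(t)$ slots have contention below $y$. The expected number of successes before time $t$ in the other slots is at most $tye^{1-y}$. Now let $y\to\infty$.
\end{proof}

\subsection{Choosing the Initial Window}
Let $W^*(T)$ be the least $W$ for which $\pr[\tau_->T]\ge1/2$.

\begin{corollary}
Fix $0<\delta\le1/8$. For all sufficiently large $T$,
\[
\frac{\ln T}{C\,\Phi(\delta)}\;\le\;W^*(T)\;\le\;\Big\lceil\frac{\ln T}{\kappa\,\Phi(\delta)}\Big\rceil .
\]
\end{corollary}
\begin{proof}
Choose $W_0$ so that the bounds of Theorem~\ref{thm:main}(a) and (b) hold with probability greater than $1/2$ for all $W\ge W_0$. This gives the upper bound and excludes every $W$ with $W_0\le W<\ln T/(C\Phi(\delta))$. For each $W<W_0$, the time $\tau_-$ is almost surely finite, because some slot has more than $W$ births. These finitely many windows are therefore also excluded when $T$ is large.
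\end{proof}

\section{Proof of Lemma~\ref{lem:survive}}\label{sec:survive}

\noindent{\bf Proof outline.}
We start the chain at the operating point and show that it stays in a neighborhood of size proportional to $\eps$. In that neighborhood the contention solves a linear renewal equation, up to a quadratic error. Proposition~\ref{prop:mart} bounds the deviations caused by the noise in terms of the $\ell^2$ norm of the response to one packet. Proposition~\ref{prop:l2} estimates that norm. We first derive the lemma from these propositions and then prove them.

\subsection{Proof of Lemma~\ref{lem:survive}}
By Lemma~\ref{lem:mono}, we may replace the empty initial state by
\[
N_j(0)=\lfloor\bar x_j/p_j\rfloor\quad(j\le W),\qquad N_j(0)=0\quad(j>W).
\]
Put $\rho=3/4$, $\eta=1/2000$, $U_j(t)=X_j(t)-\bar x_j$, and $Z(t)=\sum_jU_j(t)=G(t)-g$. We have $|U_j(0)|\le p_j$ for $j\le W$ and $|U_j(0)|\le\gamma^j$ for $j>W$. Thus, for large $W$,
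\begin{equation}\label{eq:init}
|U_j(0)|\le\eta\eps\rho^j\ \text{ for all }j,\qquad \sum_j|U_j(0)|\le\eta\eps^2/3 .
\end{equation}
Let $\sigma$ be the first time at which one of the conditions
\begin{equation}\label{eq:good}
|Z(t)|\le\eta\eps,\qquad |U_j(t)|\le26\,\eta\eps\rho^j\quad(j\ge0)
\end{equation}
fails. Then $1\le\sigma\le\tau_-$. By \eqref{eq:cj}, for $t<\sigma$ and large $W$,
\begin{equation}\label{eq:conseq}
X_j(t)\le2\rho^j,\qquad |c_j(t)-\bar c|\le2\eta\eps,\qquad |c_j(t)|\le0.64 .
\end{equation}

\begin{proposition}\label{prop:mart}
Let $w_j(s)$, for $j\ge0$ and $0\le s<t$, be deterministic. Let $a,V>0$ satisfy
\[
\sum_{s,j}\rho^jw_j(s)^2\le V,\qquad a\,\sup_{s,j}|w_j(s)|\le12V .
\]
Then
\[
\pr\Big[\Big|\sum_{s<\min\{t,\sigma\}}\sum_jw_j(s)\xi_j(s)\Big|\ge a\Big]\le2\exp\Big(-\frac{a^2}{144V}\Big).
\]
\end{proposition}

Fix $t\ge1$. We bound $\pr[\sigma=t]$ by considering the two ways in which \eqref{eq:good} can fail.

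\smallskip
\noindent{\bf Individual bins.}
By \eqref{eq:dyn},
\begin{equation}\label{eq:U}
U_j(s+1)=(1-p_j)U_j(s)+p_j\big(f_j(s)+\xi_j(s)\big),
\end{equation}
where $f_0=0$ and $f_j=c_{j-1}U_{j-1}+(c_{j-1}-\bar c)\bar x_{j-1}$ for $j\ge1$. For $s<\sigma$,
\[
|f_j(s)|\le(0.64\cdot26+2\lambda)\,\eta\eps\rho^{j-1}\le24\,\eta\eps\rho^j .
\]
Solving \eqref{eq:U} and using \eqref{eq:init}, we find that on $\{\sigma=t\}$,
\[
|U_j(t)|\le25\,\eta\eps\rho^j+\Big|\sum_{s<t}p_j(1-p_j)^{t-1-s}\xi_j(s)\Big| .
\]
Apply Proposition~\ref{prop:mart} with $V=\rho^jp_j$ and $a=\eta\eps\rho^j$. For large $W$, the probability that $\sigma=t$ and some $U_j(t)$ violates \eqref{eq:good} is at most
\begin{equation}\label{eq:bins}
\sum_{j\ge0}2\exp\big(-\eta^2\eps^2W(3/2)^j/144\big)\le4\exp\big(-\eta^2\eps^2W/144\big).
\end{equation}

\smallskip
\noindent{\bf Total contention.}
For $j\ge1$, write $f_j=\bar c\,U_{j-1}+b_jZ+d_j$, where $b_j:=e^{-g}\bar x_{j-1}$ and
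\[
d_j:=(c_{j-1}-\bar c)U_{j-1}+(c_{j-1}-\bar c-e^{-g}Z)\,\bar x_{j-1}.
\]
Set $b_0=d_0=0$. By \eqref{eq:cj} and Taylor's formula, $|c_{j-1}-\bar c-e^{-g}Z|\le Z^2/2+2/W$. Hence, for $s<\sigma$ and large $W$,
\begin{equation}\label{eq:d}
|d_j(s)|\le53\,\eta^2\eps^2\rho^{j-1}.
\end{equation}

Consider a single packet that is in bin $j$ at time $0$ and whose transmissions fail independently with probability $\bar c$. Let $h_j(s)$ be the probability that it transmits in slot $s$. Then $0\le h_j(s)\le p_j$ and $\sum_sh_j(s)=1/(1-\bar c)=e^g$. The variables $Y_j=U_j/p_j$ satisfy
\[
Y_j(s+1)=(1-p_j)Y_j(s)+\bar c\,p_{j-1}Y_{j-1}(s)+\big[b_jZ(s)+d_j(s)+\xi_j(s)\big],
\]
with the second term absent for $j=0$. Without the bracket, this is the forward equation of the single packet. Since $Z=\sum_jp_jY_j$, superposition gives
\[
Z(t)=\sum_jY_j(0)h_j(t)+\sum_{s<t}\sum_jh_j(t-1-s)\big[b_jZ(s)+d_j(s)+\xi_j(s)\big].
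\]
All sums converge absolutely. This is a renewal equation with kernel
\[
k(0):=0,\qquad k(s):=\sum_jb_jh_j(s-1)\quad(s\ge1),
\]
whose total mass is $e^g\sum_jb_j=g=1-\eps$. Define $r_j:=\sum_{n\ge0}k^{*n}*h_j$, where $*$ denotes convolution. Then
\begin{equation}\label{eq:r}
0\le r_j(s)\le p_j/\eps,\qquad \sum_sr_j(s)\le e/\eps,
\end{equation}
and
\begin{equation}\label{eq:Z}
Z(t)=\sum_jY_j(0)r_j(t)+\sum_{s<t}\sum_jr_j(t-1-s)\,d_j(s)+\sum_{s<t}\sum_jr_j(t-1-s)\,\xi_j(s).
\end{equation}
By \eqref{eq:init} and \eqref{eq:r}, the first term has absolute value at most $\eta\eps/3$. On $\{\sigma=t\}$, \eqref{eq:d} and \eqref{eq:r} bound the second by $(e/\eps)\cdot212\,\eta^2\eps^2\le\eta\eps/3$. The third term requires the following estimate.

\begin{proposition}\label{prop:l2}
There is a universal constant $C_1$ such that, for all $j\ge0$,
\[
\sum_{s\ge0}r_j(s)^2\le\frac{C_1}{W\eps^2H(\eps)} .
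\]
\end{proposition}

By \eqref{eq:H}, we may enlarge $C_1$ so that $C_1\ge\eps^2H(\eps)$ for all $\eps\in(0,1)$. Apply Proposition~\ref{prop:mart} with
\[
w_j(s)=r_j(t-1-s),\qquad a=\eta\eps/3,\qquad V=\frac{4C_1}{W\eps^2H(\eps)} .
\]
Its second hypothesis holds because $a\sup|w|\le\eta/(3W)$ and $V\ge4/W$. So the probability that $\sigma=t$ and $|Z(t)|>\eta\eps$ is at most
\[
2\exp\Big(-\frac{\eta^2\eps^4H(\eps)W}{5184\,C_1}\Big).
\]
Together with \eqref{eq:bins}, this gives $\pr[\sigma=t]\le6\exp(-\kappa_0\eps^4H(\eps)W)$ with $\kappa_0=\eta^2/(5184\,C_1)$. Summing over $1\le t\le T$ proves Lemma~\ref{lem:survive}.

\subsection{Proof of Proposition~\ref{prop:mart}}
Condition on the state in a slot before $\sigma$, and let $w$ be a vector with $\sup_j|w_j|\le1/6$. The change in $\sum_jw_jN_j$ during the slot is the sum of three variables:
\begin{itemize}
\item[$\circ$] $w_0$ times the number of births;
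\item[$\circ$] the sum of $w_{j+1}-w_j$ over the transmitting packets, where $j$ is the packet's bin;
\item[$\circ$] $-w_{j+1}$ if a packet from bin $j$ succeeds, and $0$ if no packet succeeds.
\end{itemize}
The first is a multiple of a Poisson variable, and the second is a sum of independent two-valued variables. In the third, a success from bin $j$ has probability at most $X_j$. Center the three variables, apply H\"older's inequality with exponents $(3,3,3)$, and use $e^x\le1+x+x^2$ for $|x|\le1$. With \eqref{eq:conseq}, this gives
\[
\ln\E\,e^{\sum_jw_j\xi_j}\le3\lambda w_0^2+3\sum_jX_j\big[(w_{j+1}-w_j)^2+w_{j+1}^2\big]\le36\sum_j\rho^jw_j^2 .
\]
Let $M$ be the sum in the proposition, and let $\theta=a/(72V)$. By hypothesis $\theta\sup|w|\le1/6$. Applying the last bound slot by slot gives $\E e^{\pm\theta M}\le e^{36\theta^2V}$. Markov's inequality completes the proof.

\subsection{Proof of Proposition~\ref{prop:l2}}
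By \eqref{eq:r}, $\sum_sr_j(s)^2\le e/(W\eps^2)$. This suffices when $\eps$ exceeds any given universal constant, so we assume that $\eps$ is small.

For a summable sequence $u$, write $\widehat u(\omega)=\sum_su(s)e^{\mathrm i\omega s}$, where $|\omega|\le\pi$. The characteristic function $\varphi_m$ of the sojourn time $L_m$ satisfies
\[
|\varphi_m(\omega)|^2=\frac{p_m^2}{p_m^2+4(1-p_m)\sin^2(\omega/2)}\le\frac{p_m^2}{p_m^2+2\omega^2/\pi^2}.
\]
In particular, $|\varphi_m(\omega)|\le11/12$ when $|\omega|\ge p_m$. The definitions of $h_j$ and $k$ give
\[
e^{\mathrm i\omega}\,\widehat h_j=\sum_{m\ge j}\bar c^{\,m-j}\varphi_j\cdots\varphi_m,\qquad
\widehat k=\lambda e^{-g}\sum_{m\ge1}\bar c^{\,m-1}\sum_{j=1}^m\varphi_j\cdots\varphi_m .
\]
Thus $|\widehat k|\le\lambda e^{-g}\sum_mm\bar c^{\,m-1}|\varphi_m|$. The coefficients in this bound add up to $g=1-\eps$. Therefore, for every $m\ge1$,
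\begin{equation}\label{eq:gap}
|1-\widehat k(\omega)|\ge\eps+\lambda e^{-g}\,m\,\bar c^{\,m-1}\big(1-|\varphi_m(\omega)|\big).
\end{equation}

Let $n$ be the least integer $n\ge2$ with $n\gamma^n\le\eps$. By minimality, $n\gamma^n>\gamma\eps$. Consequently $n\asymp\ln(1/\eps)$ and $2^n=\gamma^{-n/\alpha}\asymp H(\eps)$. Since $\bar c\ge\gamma-\eps$ and $n\eps$ is small, we have $\bar c^{\,m}\ge\gamma^m/2$ for $m\le n$. Hence \eqref{eq:gap} yields
\begin{equation}\label{eq:gap2}
|1-\widehat k(\omega)|\gtrsim m\gamma^m\qquad\text{if }1\le m\le n\text{ and }|\omega|\ge p_m .
\end{equation}

By Parseval's identity,
\[
\sum_sr_j(s)^2=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{|\widehat h_j(\omega)|^2}{|1-\widehat k(\omega)|^2}\,d\omega .
\]
We split the integral into three ranges, using $|\widehat h_j|\le e$ in the first two.
\begin{enumerate}
\item On $|\omega|<p_n$, we have $|1-\widehat k|\ge\eps$. This range contributes $\lesssim p_n/\eps^2$.
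\item By \eqref{eq:gap2}, the bands $p_m\le|\omega|<p_{m-1}$ with $1\le m\le n$ contribute
\[
\lesssim\sum_{m=1}^n\frac{p_m}{m^2\gamma^{2m}}=\frac1W\sum_{m=1}^n\frac{(2\gamma^2)^{-m}}{m^2}\lesssim\frac{p_n}{n^2\gamma^{2n}}\lesssim\frac{p_n}{\eps^2}.
\]
Here the sum is comparable to its last term because $2\gamma^2<0.8$.
\item On $|\omega|\ge p_0$, \eqref{eq:gap2} with $m=1$ gives $|1-\widehat k|\gtrsim1$. By Parseval's identity, this range contributes $\lesssim\sum_sh_j(s)^2\le e/W$.
\end{enumerate}
Since $p_n\asymp1/(WH(\eps))$ and $\eps^2H(\eps)\lesssim1$, each contribution is $\lesssim1/(W\eps^2H(\eps))$. This proves Proposition~\ref{prop:l2}.

\section{Proof of Lemma~\ref{lem:ignite}}\label{sec:ignite}

\noindent{\bf Proof outline.}
Proposition~\ref{prop:jam} shows that high contention lasting a large constant times $W$ slots leads to a doomed state. We produce such contention by temporarily raising the arrival rate. Propositions~\ref{prop:fluid}--\ref{prop:ramp} show, through the fluid limit, how large an increase suffices and for how long. Its relative entropy then bounds the probability of the same outcome at the true arrival rate.

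\subsection{Proof of Lemma~\ref{lem:ignite}}
Let $\lambda_0=\min\{\lambda,0.3\}$, and let $K\ge2$ be the least integer with $Ke^{1-K}\le\lambda_0/64$. Put
\[
n_0:=\lceil16K/\lambda_0\rceil,\qquad \ell_n:=4\cdot2^nW,\qquad \psi(s):=\frac{\lambda_0}{16}\big\lfloor\log_2(2^{n_0}+s/4)\big\rfloor .
\]
Then $\psi\ge K$. When $\delta\le1/8$ we have $\lambda_0=0.3$, so $K$ and $n_0$ are universal.

\begin{proposition}\label{prop:jam}
There is a positive sequence $q_W\to0$, depending only on $\lambda_0$, with the following property. Let the mean number of births in slot $t$ be a deterministic number $\lambda_t\ge\lambda_0$. Fix $t_0\ge0$ and let $t_1=t_0+\ell_{n_0}$. Then
\[
\pr\big[G\ge K\text{ on }[t_0,t_1),\text{ and }G(t_1+t)<\psi(t/W)\text{ for some }t\ge0\big]\le q_W^2 .
\]
\end{proposition}

For a bounded piecewise constant rate $\Lambda\ge0$, the \emph{fluid equations} are
\begin{equation}\label{eq:ode}
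\dot x_0=\Lambda-x_0,\qquad \dot x_j=2^{-j}\big(c(y)x_{j-1}-x_j\big)\quad(j\ge1),\qquad y:=\sum_jx_j .
\end{equation}
The vector field is Lipschitz on bounded subsets of $\ell^1$. The flow preserves nonnegativity, and nonnegative solutions satisfy $\dot y\le\Lambda$. Hence these solutions are unique, exist for all future times, and depend continuously on the initial state on bounded time intervals.

\begin{proposition}\label{prop:fluid}
Let $\Lambda$ be constant on each interval $[i,i+1)$ with $i$ an integer, and let $\lambda_t=\Lambda(t/W)$. Start both the chain and \eqref{eq:ode} empty. For fixed $S$, as $W\to\infty$,
\[
\max_{t\le SW}|G(t)-y(t/W)|\to0\qquad\text{in probability.}
\]
\end{proposition}

\begin{proposition}\label{prop:relax}
Let $x(0)=0$ and $\Lambda(s)=\lambda$ for $s\ge0$. If $\lambda<1/e$, then $x(s)\to\bar x$ in $\ell^1$ as $s\to\infty$. If $\lambda>1/e$, then $y(s)\to\infty$.
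\end{proposition}

\begin{proposition}\label{prop:ramp}
Let $0<\delta\le1/8$, $x(0)=\bar x$, and $\Lambda(s)=\lambda+6\eps^2$ for $s\ge0$. There is a universal constant $C_2$ such that $y(s)\ge K+2$ for all $s\ge C_2H(\eps)$.
\end{proposition}

Proposition~\ref{prop:fluid} is a standard fluid limit in the manner of Kurtz \cite{Ku70}, and its proof is in Appendix~\ref{app:fluid}. The other three are proved below.

Let $S_0=4\cdot2^{n_0}$. We choose an integer $S\ge S_0$ and a rate $\Lambda\ge\lambda$, equal to $\lambda$ on $[S,\infty)$, such that the solution of \eqref{eq:ode} from the empty state satisfies
\begin{equation}\label{eq:target}
y(s)\ge K+1\qquad\text{for }S-S_0\le s\le S .
\end{equation}
\begin{itemize}
\item[$\circ$] If $\lambda>1/e$, take $\Lambda\equiv\lambda$ and $S$ large, using Proposition~\ref{prop:relax}.
\item[$\circ$] If $\delta>1/8$, take $\Lambda=1/2$ on $[0,S)$ and $S$ large, using the same proposition.
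\item[$\circ$] If $0<\delta\le1/8$, let $S_1=\lceil C_2H(\eps)\rceil+S_0$. Take $\Lambda=\lambda+6\eps^2$ on $[S-S_1,S)$ and $\Lambda=\lambda$ elsewhere. As $S\to\infty$, Proposition~\ref{prop:relax} gives $x(S-S_1)\to\bar x$. Proposition~\ref{prop:ramp} and continuous dependence then give \eqref{eq:target} for large $S$.
\end{itemize}

Let $\Q$ be the law of the system with rates $\lambda_t=\Lambda(t/W)$. Put $t_0=(S-S_0)W$ and $t_1=SW$, and consider the events
\[
\mathcal E_1=\{G\ge K\text{ on }[t_0,t_1)\},\qquad \mathcal E_2=\{N(t_1)\text{ is doomed}\}.
\]
By \eqref{eq:target} and Proposition~\ref{prop:fluid}, $\Q[\mathcal E_1]\to1$. From time $t_1$ on, the arrival rate is $\lambda$. The Markov property and Proposition~\ref{prop:jam} therefore give $q_W\,\Q[\mathcal E_1\setminus\mathcal E_2]\le q_W^2$. Hence $\Q[\mathcal E_2]\to1$. When $\lambda>1/e$ we have $\Q=\pr$, which proves (i).

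Now let $\lambda<1/e$. The laws $\Q$ and $\pr$ differ only in their birth rates. Their relative entropy up to time $t_1$ is
\[
R=\sum_{t<t_1}\Big(\lambda_t\ln\frac{\lambda_t}{\lambda}-\lambda_t+\lambda\Big)\le\sum_{t<t_1}\frac{(\lambda_t-\lambda)^2}{\lambda}=\frac{IW}2,
\qquad I:=\frac2\lambda\int_0^S(\Lambda(s)-\lambda)^2\,ds .
\]
The data-processing inequality for the indicator of $\mathcal E_2$ gives $\Q[\mathcal E_2]\ln(1/\pr[\mathcal E_2])\le R+\ln2$. For large $W$ we have $\Q[\mathcal E_2]\ge1/2$, and so $\pr[\mathcal E_2]\ge e^{-IW}/4$. If $\delta\le1/8$, then $I=72\eps^4S_1/\lambda\lesssim\eps^4H(\eps)$, because $H(\eps)\ge1$. This proves (ii).

\subsection{Proof of Proposition~\ref{prop:jam}}
For $t\in[t_0+\ell_n,t_0+\ell_{n+1})$ with $n\ge n_0$, the required lower bound on $G(t)$ is $\lambda_0n/16\ge K$. Fix such a $t$. We bound the probability that $G\ge K$ on $[t_0,t)$ and yet $G(t)<\lambda_0n/16$. These events cover the event in the proposition, as is seen by considering the first violation.

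Fix an integer $j\in[n/2,n]$, and let $\mu_j=\lambda_0/p_j$. Count the packets born in slots $t-\ell_j,\dots,t-1$ whose virtual trajectory is in bin $j$ at time $t$. A packet born in slot $t-u$ is counted with probability $\pr[L_0+\dots+L_j=u]/p_j$. The count is therefore Poisson with mean at least
\[
\mu_j\,\pr[L_0+\dots+L_j\le\ell_j]\ge\mu_j/2,
\]
where we used Markov's inequality and $\E[L_0+\dots+L_j]<\ell_j/2$. By a Chernoff bound, the count is below $\mu_j/4$ with probability at most $e^{-\mu_j/16}$.

A slot with $G\ge K$ has a success with conditional probability at most $\lambda_0/64$. So the number of successes in those slots of $[t-\ell_j,t)$ that have $G\ge K$ is dominated by a binomial variable with mean $\mu_j/16$. It exceeds $\mu_j/8$ with probability at most $e^{-\mu_j/48}$.

Suppose that neither exceptional event occurs and that $G\ge K$ on $[t_0,t)$. Each success removes one packet, so $N_j(t)\ge\mu_j/8$ and $X_j(t)\ge\lambda_0/8$. If this holds for all integers $j\in[n/2,n]$, then $G(t)\ge\lambda_0n/16$. A union bound over $j$, $t$, and $n$ proves the proposition with
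\[
q_W^2:=\sum_{n\ge n_0}2n\,\ell_n\exp\big(-\lambda_0\,2^{n/2}W/48\big),
\]
which tends to $0$ as $W\to\infty$.

\subsection{Proof of Proposition~\ref{prop:relax}}
We first obtain an integral equation and a comparison principle, both of which are also used in the next subsection. Extend a solution to negative times by keeping it at rest. If $x(0)=0$, set $x=0$ and $\Lambda=0$ there. If $x(0)=\bar x$, set $x=\bar x$ and $\Lambda=\lambda$ there.

Let $E_0,E_1,\dots$ be independent exponential variables of mean $1$, and let $T_{i,j}=\sum_{l=i}^j2^lE_l$. Repeated variation of constants in \eqref{eq:ode} gives
\begin{equation}\label{eq:int}
x_j(s)=\E\Big[\Lambda(s-T_{0,j})\prod_{i=1}^jc\big(y(s-T_{i,j})\big)\Big].
\end{equation}
Let $F_\Lambda[y](s)$ be the sum of the right side over $j\ge0$. Then $y=F_\Lambda[y]$.

\smallskip
\noindent{\bf Comparison principle.}
{\it Let $y_1,y_2\ge0$ be continuous and bounded on every half-line $(-\infty,S]$. Suppose that $y_1\le y_2$ on $(-\infty,0]$, and that $y_1\le F_\Lambda[y_1]$ and $y_2\ge F_\Lambda[y_2]$ on $[0,\infty)$. Then $y_1\le y_2$ everywhere.}

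\smallskip
To see this, fix $S$ and let $\chi<1$ bound $c(y_1)$ and $c(y_2)$ on $(-\infty,S]$. The function $c$ is increasing and $1$-Lipschitz, and each $T_{i,j}$ has density at most $1$. Replacing the factors in \eqref{eq:int} one at a time gives, for $0\le s\le S$,
\[
(y_1-y_2)^+(s)\le(\sup\Lambda)\Big(\sum_{j\ge1}j\chi^{j-1}\Big)\int_0^s(y_1-y_2)^+(u)\,du .
\]
Gronwall's inequality proves the principle.

Now consider the solution in Proposition~\ref{prop:relax}. For $h>0$ we have $\Lambda(\cdot-h)\le\Lambda$, so the comparison principle gives $y(\cdot-h)\le y$. Thus $y$ increases to a limit $y_\infty$. If this limit is finite, then \eqref{eq:int} and monotone convergence give $x_j(s)\uparrow\lambda c(y_\infty)^j$ and $y_\infty=\lambda e^{y_\infty}$. For $\lambda>1/e$ the last equation has no solution, so $y_\infty=\infty$. For $\lambda<1/e$, comparison with the constant $g$ gives $y_\infty\le g$. Hence $y_\infty=g$ and $x(s)\to\bar x$ in $\ell^1$.

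\subsection{Proof of Proposition~\ref{prop:ramp}}
Since $\delta\le1/8$, we have $\eps\le1/2\le g$. Appendix~\ref{app:sum} provides a universal constant $B$ such that
\begin{equation}\label{eq:sum}
\sum_{j\ge1}j\,c(1+v)^{j-1}\min\Big\{1,\frac{2^{j+1}}{BH(v)}\Big\}\le\frac v{32}\qquad\text{for }0<v\le2K+4 .
\end{equation}
Let $v_m=2^m\eps$ for $m\ge0$, let $v_{-1}=0$, and let $M$ be the least index with $v_M\ge K+2$. Define a continuous function $u$ as follows. It vanishes on $(-\infty,1]$. It then passes through stages $m=0,\dots,M$, where stage $m$ lasts $BH(v_m)$ and $u$ rises linearly from $v_{m-1}$ to $v_m$. Afterwards $u$ stays equal to $v_M$. By \eqref{eq:H}, the last stage ends by time $C_2H(\eps)$ for a universal $C_2$.

By the comparison principle, it suffices to show that $g+u\le F_\Lambda[g+u]$ on $[0,\infty)$. For $s\le1$ this follows from $\Lambda\ge\lambda$ and $g=\lambda e^g$.

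Let $s>1$ belong to stage $m$, taking $m=M$ after the last stage. The ratio $v/H(v)$ is increasing, so
\[
0\le u(s)-u(s-T)\le v_m\min\Big\{1,\frac{T}{BH(v_m)}\Big\}\qquad(T\ge0).
\]
Also $\E T_{i,j}\le2^{j+1}$ and $g+u(s)\le1+v_m$. Replacing factors one at a time and using Jensen's inequality, we obtain
\[
\E\prod_{i=1}^jc\big(g+u(s-T_{i,j})\big)\ge c\big(g+u(s)\big)^j-j\,c(1+v_m)^{j-1}\,v_m\min\Big\{1,\frac{2^{j+1}}{BH(v_m)}\Big\}.
\]
The term $j=0$ of $F_\Lambda$ equals $\lambda+6\eps^2(1-e^{-s})\ge\lambda+3\eps^2$. In the other terms we use $\Lambda\ge\lambda$. Summing over $j$ and applying \eqref{eq:sum} gives
\[
F_\Lambda[g+u](s)\ge3\eps^2+ge^{u(s)}-v_m^2/32 .
\]
Since $g=1-\eps\ge1/2$, for every $u\ge0$ we have
\[
ge^{u}\ge g+u-\eps u+u^2/4\ge g+u+u^2/8-2\eps^2 .
\]
Therefore
\[
F_\Lambda[g+u](s)-\big(g+u(s)\big)\ge\eps^2+u(s)^2/8-v_m^2/32 .
\]
The right side is nonnegative, because $v_0=\eps$ and $u(s)\ge v_m/2$ when $m\ge1$. This proves Proposition~\ref{prop:ramp}.

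\section{Conclusion}
Binary exponential backoff is unstable at every load, but with a large initial window it carries any load below $1/e$ for an exponentially long time. Near that threshold, the heavy tail of packet delays determines the lifetime and produces the exponent $2-1/(2\alpha)$. We leave open whether $W^{-1}\ln\tau_-$ converges in probability, whether $\tau_-/\E\tau_-$ is asymptotically exponential, and what the critical exponent is for other backoff sequences.

\appendix

\section{Proof of Proposition~\ref{prop:fluid}}\label{app:fluid}
Let $\Gamma=1+S\sup\Lambda$, so that $y\le\Gamma-1$ on $[0,S]$. Let $\zeta$ be the first time at which $G>\Gamma$. Constants in this appendix may depend on $S$ and $\Lambda$, but not on $W$ or $j$.

Write $\mathcal V(x,\Lambda)$ for the vector field in \eqref{eq:ode}. By \eqref{eq:cj} and \eqref{eq:dyn}, for $t<\zeta$,
\[
X(t+1)=X(t)+W^{-1}\mathcal V(X(t),\lambda_t)+(p_j\xi_j(t))_{j\ge0}+O(W^{-2})\qquad\text{in }\ell^1 .
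\]
The sampled solution $x(t/W)$ satisfies the same recursion without the noise term.

The change in $N_j$ during a slot is at most the number of births plus the number of transmissions. Before $\zeta$, its conditional second moment is therefore bounded by a constant. Doob's inequality gives
\[
\E\max_{t\le\min\{\zeta,SW\}}\sum_j\Big|\sum_{s<t}p_j\xi_j(s)\Big|\le\sum_jp_j\cdot O(\sqrt W)=O(W^{-1/2}).
\]
The field $\mathcal V$ is Lipschitz on the set of nonnegative vectors of norm at most $\Gamma$. By the discrete Gronwall inequality,
\[
\max_{t\le\min\{\zeta,SW\}}\|X(t)-x(t/W)\|_1\to0\qquad\text{in probability.}
\]
If $\zeta\le SW$, this maximum exceeds $1$. Hence $\zeta>SW$ with high probability, and the proposition follows.

\section{Proof of \eqref{eq:sum}}\label{app:sum}
Let $\Sigma(v,d)=\sum_{j\ge1}j\,c(1+v)^{j-1}\min\{1,2^{j+1}/d\}$. This function increases with $v$, decreases with $d$, and tends to $0$ as $d\to\infty$.

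Suppose that $v\le1/10$ and $d\ge2$. Put $\chi=c(1+v)$ and $n=\lfloor\log_2d\rfloor$. Then $0.63\le\chi\le0.67$ and $\chi\le\gamma(1+v)$. The terms with $j\le n$ add up to $\lesssim n(2\chi)^n/d\le n\chi^n$, and those with $j>n$ add up to $\lesssim n\chi^n$. Hence, for a universal constant $C_3$,
\[
\Sigma(v,d)\le C_3\,(\ln d)\,d^{-\alpha+2v}.
\]
Take $d=BH(v)$ with $B$ fixed, and let $v\to0$. Then $\ln d\sim\alpha^{-1}\ln(1/v)$, $d^{-\alpha}=B^{-\alpha}v/\ln(e+1/v)$, and $d^{2v}\to1$. It follows that
\[
\limsup_{v\to0}\frac{\Sigma(v,BH(v))}{v}\le\frac{C_3}{\alpha B^{\alpha}} .
\]
Choose $B$ so that the right side is less than $1/32$. Then \eqref{eq:sum} holds for all $v\le v_0$, for some $v_0>0$, and it continues to hold there if $B$ is increased. For $v_0\le v\le2K+4$, we have $\Sigma(v,BH(v))\le\Sigma(2K+4,BH(2K+4))$. This is at most $v_0/32$ once $B$ is large enough, which proves \eqref{eq:sum}.

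\end{document}
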